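\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\title[Folds and hyperbolic hypersurfaces]
{Iterated folds and closed hyperbolic hypersurfaces in 4-space and 5-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy

\begin{abstract}
A colouring of the facets of a hyperbolic Coxeter $n$-polytope by the generators of a finite reflection group determines a hyperbolic $n$-manifold. We prove that all these manifolds embed smoothly in $\R^{n+1}$. The embedding is found by folding the manifold repeatedly along its mirrors, using the same extra dimension at every fold.

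It follows that every right-angled reflection orbifold has a tower of manifold covers which are hypersurfaces and which contain arbitrarily large hyperbolic balls. In particular, infinitely many closed hyperbolic $4$-manifolds embed in $\R^5$. The same argument embeds the real and complex moment-angle manifolds of all simple polytopes in codimension one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $P\subset\HH^n$ be a Coxeter polytope of finite volume, that is, a convex polytope whose dihedral angles are integer submultiples of $\pi$. Let $W$ be the group generated by the reflections in its facets. Let $G$ be a finite reflection group with simple reflections $s_1,\dots,s_k$. A \emph{colouring} of $P$ by $G$ is a map $c$ from the set of facets onto $\{s_1,\dots,s_k\}$ such that $c(A)c(B)$ has order exactly $m$ whenever the facets $A$ and $B$ meet at angle $\pi/m$. A colouring defines an epimorphism $\rho\colon W\to G$. Its kernel acts freely, see Lemma~\ref{lem:mu}, and so gives a hyperbolic manifold
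\begin{equation}\label{eq:M}
M(P,c)=\HH^n/\ker\rho,
\end{equation}
which is closed if $P$ is compact.

If $P$ is right-angled and $G=\Z_2^k$, the condition just says that adjacent facets have different colours. Right-angled polytopes therefore always have colourings. Manifolds of this kind go back to L\"obell, see \cite{vesnin,dj}.

By a theorem of Sullivan \cite{sullivan}, see also \cite{okun}, a closed hyperbolic $n$-manifold has a stably parallelizable finite cover. That cover immerses in $\R^{n+1}$ by \cite{hirsch}. Embeddings in codimension one are much harder to produce. Two basic questions are whether every closed hyperbolic $3$-orbifold has a finite manifold cover which embeds in $\R^4$, and whether any closed hyperbolic manifold of dimension $n\ge4$ embeds in $\R^{n+1}$. We answer the first question for right-angled reflection orbifolds, and the second for $n=4$.

\begin{thm}\label{t:main}
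For every Coxeter polytope $P\subset\HH^n$ of finite volume and every colouring $c$, the manifold $M(P,c)$ embeds smoothly in $\R^{n+1}$. If $P$ is right-angled and $G=\Z_2^k$, then there is a tower of coverings of degree at most two
\[
M(P,c)=M_0\longleftarrow M_1\longleftarrow M_2\longleftarrow\cdots
\]
in which every $M_j$ embeds smoothly in $\R^{n+1}$ and contains an embedded hyperbolic ball of radius $R_j$, where $R_j\to\infty$.

In particular, every compact right-angled reflection $3$-orbifold has a manifold cover of degree at most $16$ which embeds in $\R^4$. Infinitely many closed hyperbolic $4$-manifolds embed in $\R^5$, among them one of Euler characteristic $272$.
\end{thm}

The proof is given in Section~\ref{sec:construct}. It rests on Proposition~\ref{prop:fold}, which holds for any manifold with a finite group of separating reflections: the manifold embeds in the product of one open chamber with a line. The proposition combines two familiar devices. One is that the double of a manifold $N$ with boundary is the boundary of $N\times[0,1]$; this is the usual way of embedding products of spheres as hypersurfaces. The other is that finitely many folds take the whole space of a finite reflection group into one chamber, a fact used for example by Conlon and Lee \cite{cl} to organize Cauchy--Schwarz arguments. The point is that the codimensions of successive folds do not add up.

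The first question is \emph{not} settled here for general hyperbolic $3$-manifolds, nor the second for $n\ge5$. In Section~\ref{sec:other} we say where the method stops. There we also compare the theorem with earlier embedding results, and apply Proposition~\ref{prop:fold} to moment-angle manifolds.

\subsection*{Notational conventions}
Manifolds and group actions are smooth. Unless otherwise stated, manifolds have no boundary, and they need not be compact or connected. An embedding is a diffeomorphism onto a submanifold. It is not required to be isometric, nor to be proper if its source is non-compact.

\section{Embeddings in terms of folds}\label{sec:fold}
We begin with a transitive relation between manifolds of equal dimension. We then show that it holds between a manifold and its half, and finally between a manifold and its chamber.

\subsection{A transitive relation}
\begin{defn}\label{def:prec}
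For $n$-manifolds $X$ and $Y$, write $Y\preceq X$ if $Y\times\R$ is diffeomorphic to an open subset of $X\times\R$.
\end{defn}

This relation is transitive, and it holds when $Y$ is an open subset of $X$. By the tubular neighbourhood theorem it also holds when $Y$ embeds in $X\times\R$ with trivial normal bundle. If $Y\preceq\R^n$, then $Y$ embeds in $\R^{n+1}$.

\subsection{A single fold}
\begin{defn}\label{def:refl}
An involution $r$ of a manifold $Y$ is a \emph{reflection with half-space} $H$ if its fixed set $F$ is a (possibly empty) submanifold of codimension one, $H$ is open, and $Y$ is the disjoint union of $H$, $F$ and $r(H)$.
\end{defn}

\begin{lem}\label{lem:half}
If $Y$ has a reflection with half-space $H$, then $Y\preceq H$.
\end{lem}

\begin{proof}
Choose a complete $r$-invariant metric on $Y$. Since $F$ is the whole fixed set, $r$ reverses the geodesics normal to $F$. Consider a short normal segment with its midpoint on $F$ removed. Each of its two halves is connected and misses $F$, and $r$ exchanges them. Hence exactly one of them lies in $H$, and this coorients $F$.

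Rescale the normal exponential map by a small bounded positive function on $F$. We obtain an open embedding $\tau\colon F\times(-3,3)\to Y$ with
\[
r\bigl(\tau(x,u)\bigr)=\tau(x,-u),\qquad \tau\bigl(F\times(0,3)\bigr)\subset H.
\]
The set $T=\tau(F\times[-2,2])$ is closed in $Y$, because $F$ is closed, the metric is complete, and the normal segments have bounded length.

Pick smooth functions $a$ and $b$ on $(-3,3)$ as follows.
\begin{itemize}
\item $a$ is even, $a(0)=1$, $a'(u)>0$ for $u>0$, and $a(u)=u$ for $u\ge2$.
\item $b$ is odd, $b'(0)>0$, $b(u)>0$ for $u>0$, and $b(u)=1$ for $u\ge2$.
\end{itemize}
Define $e=(p,h)\colon Y\to H\times\R$ by
\begin{equation}\label{eq:e}
e(y)=
\begin{cases}
\bigl(\tau(x,a(u)),\,b(u)\bigr)&\text{if }y=\tau(x,u),\\
(y,1)&\text{if }y\in H-T,\\
(r(y),-1)&\text{if }y\in r(H)-T.
\end{cases}
\end{equation}
The three domains are open and the formulas agree on overlaps, so $e$ is smooth. It is an immersion since $(a',b')$ never vanishes.

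Put $K=H-\tau(F\times(0,1))$, a closed subset of $H$. The map $p$ takes $H\cup F$ homeomorphically onto $K$. On $H\cup F$ we have $h=\lambda\circ p$, where $\lambda\colon K\to[0,\infty)$ is continuous and vanishes exactly on $p(F)$. Moreover $p\circ r=p$ and $h\circ r=-h$. Thus $e$ takes the closed sets $H\cup F$ and $r(H)\cup F$ homeomorphically onto the graphs of $\lambda$ and $-\lambda$. These graphs are closed in $H\times\R$ and meet exactly in $e(F)$. So $e$ is injective and closed, and hence an embedding.

Let $t$ be the coordinate on $\R$. At the point $e(\tau(x,u))$ the vector
\[
-b'(u)\,\partial_u+a'(u)\,\partial_t
\]
is transverse to $e(Y)$. It equals $\partial_t$ for $u\ge2$ and $-\partial_t$ for $u\le-2$. It therefore extends by $\pm\partial_t$ to a transverse field along all of $e(Y)$, and the normal bundle is trivial.
\end{proof}

\subsection{Folding onto a chamber}
Let $G$ be a finite reflection group in a Euclidean space $V$. Let $s_1,\dots,s_k$ be its simple reflections and $\alpha_1,\dots,\alpha_k$ the simple roots, which we may assume form a basis of $V$. The closed fundamental chamber is
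\[
D=\{v\in V:\langle v,\alpha_i\rangle\ge0\text{ for all }i\}.
\]

\begin{defn}\label{def:mirror}
Let $G$ act on a manifold $Y$. A \emph{mirror map} is a continuous equivariant map $\mu\colon Y\to V$ such that, for each $i$, the set $\mu^{-1}(\alpha_i^\perp)$ is a submanifold of codimension one which is fixed pointwise by $s_i$.
\end{defn}

By equivariance, $\mu^{-1}(\alpha_i^\perp)$ is then the whole fixed set of $s_i$.

\begin{prop}\label{prop:fold}
If $\mu\colon Y\to V$ is a mirror map, then $Y\preceq\mu^{-1}(\Int D)$.
\end{prop}

\begin{proof}
For an open set $O\subset V$, define the open set
\[
\Phi_i(O)=(O\cup s_iO)\cap\{v:\langle v,\alpha_i\rangle>0\}.
\]
The manifold $\mu^{-1}(O\cup s_iO)$ contains $\mu^{-1}(O)$ as an open subset, and $s_i$ acts on it as a reflection with half-space $\mu^{-1}(\Phi_i(O))$. Lemma~\ref{lem:half} gives
\begin{equation}\label{eq:step}
\mu^{-1}(O)\preceq\mu^{-1}(O\cup s_iO)\preceq\mu^{-1}\bigl(\Phi_i(O)\bigr).
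\end{equation}

Define $\phi_i\colon V\to V$ by $\phi_i(v)=v$ if $\langle v,\alpha_i\rangle\ge0$, and $\phi_i(v)=s_iv$ otherwise. Then $\Phi_i(O)\subset\phi_i(O)$. Put $\phi=\phi_k\circ\dots\circ\phi_1$. We claim that
\begin{equation}\label{eq:folded}
\phi^{|G|}(V)\subset D.
\end{equation}
Fix $v_0\in\Int D$. If $\langle v,\alpha_i\rangle<0$, then
\[
\langle\phi_i(v),v_0\rangle-\langle v,v_0\rangle
=-\frac{2\langle v,\alpha_i\rangle\langle v_0,\alpha_i\rangle}{\langle\alpha_i,\alpha_i\rangle}>0.
\]
Hence $\phi$ strictly increases $\langle v,v_0\rangle$ for $v\notin D$, and it fixes every point of $D$. Since $\phi$ preserves each $G$-orbit, and an orbit has at most $|G|$ points, \eqref{eq:folded} follows.

The set $O'=(\Phi_k\circ\dots\circ\Phi_1)^{|G|}(V)$ is open, and by \eqref{eq:folded} it is contained in $D$. So $O'\subset\Int D$. Applying \eqref{eq:step} $k|G|$ times, starting from $O=V$, we get
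\[
Y\preceq\mu^{-1}(O')\preceq\mu^{-1}(\Int D).\qedhere
\]
\end{proof}

\section{Explicit constructions of hyperbolic hypersurfaces}\label{sec:construct}
We construct a mirror map on $M(P,c)$ and an increasing sequence of coloured polytopes. Theorem~\ref{t:main} is then deduced from Proposition~\ref{prop:fold}.

We use the following standard facts about a Coxeter polytope $P$, see \cite[Chapter~6]{davis}. The group $W$ is discrete and $P$ meets each orbit exactly once. The group $W$ is the Coxeter group on the facet reflections $r_A$, with a relation $(r_Ar_B)^m=1$ for each pair of facets meeting at angle $\pi/m$. The facets through a point $x\in P$ are pairwise adjacent, and the stabilizer $W_x$ is the finite Coxeter group on their reflections.

We also use the corresponding facts about $G$, see \cite[Chapter~1]{humphreys}. The chamber $D$ meets each orbit exactly once. The stabilizer $G_v$ of $v\in D$ is the Coxeter group on those $s_i$ with $\langle v,\alpha_i\rangle=0$. Every reflection in $G_v$ is conjugate in $G_v$ to one of these generators.

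\begin{lem}\label{lem:mu}
The group $\Gamma=\ker\rho$ acts freely on $\HH^n$. The action of $G=W/\Gamma$ on $M(P,c)$ admits a mirror map $\mu$ for which $\mu^{-1}(\Int D)$ is diffeomorphic to $\Int P$.
\end{lem}

\begin{proof}
Let $P_i$ be the union of the facets of colour $s_i$. Define a continuous map $\mu_0\colon P\to D$ by
\[
\langle\mu_0(x),\alpha_i\rangle=\dist(x,P_i),\qquad i=1,\dots,k.
\]
Adjacent facets have distinct colours. Thus $c$ is a bijection from the facets through $x$ to the simple reflections which fix $\mu_0(x)$, and it preserves the orders of pairwise products. Consequently
\begin{equation}\label{eq:stab}
\rho\colon W_x\longrightarrow G_{\mu_0(x)}
\end{equation}
is an isomorphism for every $x\in P$. In particular $\Gamma\cap W_x$ is trivial. As $\Gamma$ is normal, it acts freely.

By \eqref{eq:stab}, the rule $wx\mapsto\rho(w)\mu_0(x)$, where $w\in W$ and $x\in P$, is a well defined map $\HH^n\to V$. It is continuous since the tiling by translates of $P$ is locally finite. It is $\Gamma$-invariant, and so it descends to a $G$-equivariant map $\mu\colon M(P,c)\to V$.

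Suppose that the image $y$ of $wx$ in $M(P,c)$ satisfies $\mu(y)\in\alpha_i^\perp$. Then $\rho(w)^{-1}s_i\rho(w)$ is a reflection in $G_{\mu_0(x)}$, so it is conjugate in that group to a generator. By \eqref{eq:stab} it equals $\rho(r)$ for a hyperbolic reflection $r\in W_x$. The action of $s_i$ on $M(P,c)$ is therefore induced by $wrw^{-1}$, the reflection in a hyperplane through $wx$. Hence $s_i$ fixes $y$, and near $y$ its fixed set is a totally geodesic hypersurface. Conversely, $\mu$ maps every fixed point of $s_i$ into $\alpha_i^\perp$. This shows that $\mu$ is a mirror map.

Finally, $\rho(w)\mu_0(x)$ lies in $\Int D$ exactly when $x\in\Int P$ and $\rho(w)=1$. So $\mu^{-1}(\Int D)$ is the image of $\Int P$, on which the covering projection is injective.
\end{proof}

The next lemma is the doubling construction for right-angled polytopes, which goes back to Scott \cite{scott}. We keep track of the colours.

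\begin{lem}\label{lem:tower}
Let $P$ be right-angled, let $c$ be a colouring by $\Z_2^k$, and let $o\in\Int P$. There are right-angled polytopes $P=Q_0\subset Q_1\subset\cdots$ of finite volume, with reflection groups $W=W_0\supset W_1\supset\cdots$, such that
\[
[W_j:W_{j+1}]=2,\qquad \dist(o,\partial Q_j)\to\infty.
\]
Each $Q_j$ has a colouring $c_j$ with $M(Q_j,c_j)=\HH^n/(W_j\cap\Gamma)$.
\end{lem}

\begin{proof}
Among the hyperplanes spanned by facets of $Q_j$, let $L_j$ be one closest to $o$. Let $r_j$ be the reflection in $L_j$, and put $Q_{j+1}=Q_j\cup r_jQ_j$. The dihedral angles along $L_j$ become $\pi$ and the others are unchanged. So $Q_{j+1}$ is a convex right-angled polytope. Its facet reflections lie in $W_j$ and its volume is twice that of $Q_j$, which gives $[W_j:W_{j+1}]=2$.

The hyperplane $L_j$ meets the interior of $Q_l$ for every $l>j$, so the $L_j$ are pairwise distinct. They are mirrors of $W$, and these form a locally finite family. Hence $\dist(o,L_j)\to\infty$. By the choice of $L_j$, the ball of radius $\dist(o,L_j)$ about $o$ lies in $Q_j$.

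By induction, the reflection in a facet $A$ of $Q_j$ is conjugate in $W$ to a facet reflection of $P$. As $\Z_2^k$ is abelian, $\rho$ takes it to one of the generators, which we call $c_j(A)$. If $A$ and $B$ are adjacent, then $r_Ar_B$ is a non-trivial element with fixed points. It does not lie in $\Gamma$, so $c_j(A)\ne c_j(B)$. Thus $c_j$ is a colouring by the subgroup generated by the colours that occur. Its homomorphism is the restriction of $\rho$ to $W_j$, whose kernel is $W_j\cap\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{lem:mu} and Proposition~\ref{prop:fold} give
\[
M(P,c)\preceq\Int P\preceq\HH^n\cong\R^n,
\]
so $M(P,c)$ embeds in $\R^{n+1}$.

In the right-angled case put $M_j=M(Q_j,c_j)$, as in Lemma~\ref{lem:tower}. These manifolds embed by what we have just proved. They form a tower of coverings of degree at most two, since $[W_j\cap\Gamma:W_{j+1}\cap\Gamma]\le2$. The projection $\HH^n\to M_j$ is injective on $\Int Q_j$, so we may take $R_j=\dist(o,\partial Q_j)$.

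If $n=3$ and $P$ is compact, the four colour theorem \cite{rsst} provides a colouring with $k\le4$. The corresponding cover has degree $2^k\le16$.

For $n=4$, let $P$ be the compact right-angled $120$-cell, see \cite{pv}. Its facets correspond to the elements of the binary icosahedral group in $S^3$, and two facets are adjacent when the corresponding elements are at distance $\pi/5$. Distinct elements of one coset of a binary tetrahedral subgroup are at distance at least $\pi/3$. The five cosets therefore define a colouring $c$ by $\Z_2^5$. Counting faces, we find
\[
\chi\bigl(M(P,c)\bigr)=32\left(1-\frac{120}{2}+\frac{720}{4}-\frac{1200}{8}+\frac{600}{16}\right)=272.
\]
The degrees of the coverings $M_j\to M(P,c)$ are unbounded because $R_j\to\infty$. Hence the Euler characteristics of the $M_j$ are unbounded, and infinitely many of these closed manifolds are pairwise non-homeomorphic.
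\end{proof}

\section{Relations to other results}\label{sec:other}
In dimension three, Hantzsche \cite{hantzsche} showed that the torsion in the first homology of a closed hypersurface of $\R^4$ has the form $A\oplus A$. Many hyperbolic $3$-manifolds fail this test, which is why one passes to covers. Individual hyperbolic $3$-manifolds that do embed are well known, see the census of Budney and Burton \cite{bb}. Theorem~\ref{t:main} differs from those examples in that the orbifold to be covered is prescribed. In dimension four, Cochran \cite{cochran} gave conditions for embedding in $S^5$ under restrictions on the fundamental group. We know of no earlier example of a closed hyperbolic $4$-manifold in $\R^5$.

\begin{rem}\label{rem:limits}
Right-angled polytopes of finite volume exist for all $n\le8$, see \cite{pv}, so in these dimensions the theorem also embeds cusped hyperbolic manifolds. Compact right-angled polytopes exist only for $n\le4$, and we do not know a compact Coxeter polytope of higher dimension which has a colouring.

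The groups in our tower have trivial intersection, but we do not claim that every finite index subgroup of $W$ contains one of them. So even for a manifold commensurable with a right-angled orbifold, the theorem provides a commensurable hypersurface and not necessarily a covering one. It says nothing about commensurability classes without reflections.
\end{rem}

Proposition~\ref{prop:fold} makes no use of curvature. We end with its application to toric topology. Let
\[
\Delta=\{x\in\R^n:\ell_1(x)\ge0,\dots,\ell_m(x)\ge0\}
\]
be a compact simple polytope, with one affine function $\ell_i$ for each facet. Its real and complex moment-angle manifolds are
\begin{align*}
\mathcal{R}_\Delta&=\{(x,t)\in\R^n\times\R^m:t_i^2=\ell_i(x)\text{ for all }i\},\\
\mathcal{Z}_\Delta&=\{(x,z)\in\R^n\times\C^m:|z_i|^2=\ell_i(x)\text{ for all }i\}.
\end{align*}
They are closed manifolds of dimensions $n$ and $n+m$. Their standard presentations as intersections of quadrics embed them with trivial normal bundle in codimension $m-n$, see \cite[Chapter~6]{bp}. The least possible codimension turns out not to depend on $\Delta$.

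\begin{prop}
The manifold $\mathcal{R}_\Delta$ embeds in $\R^{n+1}$, and $\mathcal{Z}_\Delta$ embeds in $\R^{n+m+1}$.
\end{prop}

\begin{proof}
Since $\Delta$ is simple, the $\ell_i$ which vanish at a point $x\in\Delta$ have independent differentials. The corresponding $t_i$ are therefore part of a coordinate system on $\mathcal{R}_\Delta$ near any point over $x$. So each set $\{t_i=0\}$ is a hypersurface, and $(x,t)\mapsto t$ is a mirror map for the action of $\Z_2^m$ by sign changes. The preimage of the open orthant is diffeomorphic to $\Int\Delta$, and Proposition~\ref{prop:fold} gives $\mathcal{R}_\Delta\preceq\R^n$.

Near a point of $\mathcal{Z}_\Delta$, the real and imaginary parts of the vanishing $z_i$, together with the arguments of the other $z_i$, are part of a coordinate system. Hence $(x,z)\mapsto z\in\R^{2m}$ is a mirror map for the action of $\Z_2^{2m}$ by sign changes. The preimage of the open orthant is diffeomorphic to $\Int\Delta\times(0,\pi/2)^m$, so $\mathcal{Z}_\Delta\preceq\R^{n+m}$.
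\end{proof}

\end{document}
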